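\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{An elementary proof of Silvestre's upper bound for multiphase composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Silvestre's refinement of the Hashin--Shtrikman upper bound for multiphase composites in any dimension. One integration by parts along the heat flow replaces Calder\'on--Zygmund theory and the John--Nirenberg inequality. The dimensional constant in the bound becomes explicit.
\end{abstract}

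\section{Introduction}

Hashin and Shtrikman \cite{HS} estimated the effective conductivity of an isotropic mixture in terms of the conductivities and volume fractions of its phases. Their bounds are optimal for two phases. With three or more phases, the upper bound has a defect noticed by Milton \cite{Milton}: it continues to depend on the best conductor when the volume fraction of that conductor tends to zero.

Better bounds in the plane are due to Nesi \cite{Nesi} and Cherkaev \cite{Cherkaev}, among others. Three-phase mixtures with an ideal conductor, in the plane and in space, are studied in the recent work \cite{CG}. Silvestre \cite{S10} found an upper bound that removes the defect in every dimension and for any number of phases. His argument rests on two theorems of harmonic analysis, the $L^\infty\to BMO$ estimate for singular integrals \cite{Stein} and the John--Nirenberg inequality \cite{JN}. The purpose of this note is to prove the same bound without them. We need only Fourier series, the maximum principle for the heat equation and Jensen's inequality.

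Let $Q=[0,1]^n$ and let $\sigma$ be a measurable $Q$-periodic function with $0<\inf\sigma\le\sup\sigma<\infty$. (For $n\ge2$ the proof applies unchanged when $\inf\sigma=0$.) A composite with $K$ phases corresponds to a function that takes values $\sigma_1<\dots<\sigma_K$ on subsets of $Q$ of measures $\mu_1,\dots,\mu_K$. The effective conductivity is the symmetric matrix $A$ given by
\begin{equation}\label{e:cell}
\langle Av,v\rangle=\inf_{u\in H^1_{\rm per}(Q)}\int_Q\sigma\,|v+\nabla u|^2\dd x .
\end{equation}
We write
\[
\bar\sigma=\frac1n\tr A,\qquad F(t)=|\{x\in Q:\sigma(x)>t\}|,\qquad \osc\sigma=\sup\sigma-\inf\sigma .
\]
If the composite is isotropic, then $A=\bar\sigma I$. The next statement is \cite[Theorem 1.1]{S10}, with $64n^3$ in place of an unspecified dimensional constant.

\begin{thm}\label{t:main}
Let $S>0$ and $L=\left(\int_Q(\sigma+(n-1)S)^{-1}\dd x\right)^{-1}$. Then $\bar\sigma\le H+E$, where
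\begin{align*}
H&=L-(n-1)S,\\
E&=\frac{64n^3\,L^2(\osc\sigma)^2}{(\inf\sigma+(n-1)S)^2(\sup\sigma+(n-1)S)^2}\int_S^\infty F(t)(1-\log F(t))^2\dd t .
\end{align*}
The integrand is taken to be zero where $F(t)=0$.
\end{thm}

For example, take three phases and $S=\sigma_2$. Since $L\le\sigma_3+(n-1)\sigma_2$, we get
\[
E\le\frac{64n^3(\sigma_3-\sigma_1)^2(\sigma_3-\sigma_2)}{(\sigma_1+(n-1)\sigma_2)^2}\,\mu_3(1-\log\mu_3)^2 .
\]
Thus $H+E$ tends to the Hashin--Shtrikman bound of the first two phases as $\mu_3\to0$.

We keep from \cite{S10} the test field, the splitting of its energy into $H$ and a remainder, and the integration of the remainder over the level sets of $\sigma$. The use of a scalar potential to build test fields goes back to \cite{S07}; see also \cite{Liu}. The difficulty lies in showing that the Hessian of a potential $p$ with bounded Laplacian cannot concentrate on a small set. Our contribution is the observation that, when $|\Delta p|\le 1/4$, the quantity
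\[
\int_Q\exp\left(\partial_{ij}p-2(\Delta p)^2\right)\dd x
\]
is nondecreasing as $p$ evolves by the heat equation. This is checked by completing a square.

The exponential integrability of $D^2p$ that follows is classical. Sharp logarithmic and exponential estimates for second order Riesz transforms were obtained by Os\k{e}kowski \cite{Os} and by Domelevo, Os\k{e}kowski and Petermichl \cite{DOP}, using stochastic representations and martingale inequalities. The idea of studying these operators through heat extensions and an auxiliary (Bellman) function is due to Petermichl and Volberg \cite{PV} and to Nazarov and Volberg \cite{NV}. Placing the square of a bounded function in an exponent, in order to gain the square of its gradient, is the device of Uchiyama's lemma, which Knese \cite{Knese} used to prove the John--Nirenberg inequality on the circle. Our computation is related to these ideas, but it needs no representation formula, duality or iteration. We have not found it in the literature. No result from the works cited here is used in the proof.

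Section \ref{s:mean} expresses $\bar\sigma$ as an infimum over vector fields. Section \ref{s:hs} computes the energy of the test field, and section \ref{s:refined} deduces Theorem \ref{t:main}. The heat flow computation is carried out in the appendix.

\section{The arithmetic mean bound}
\label{s:mean}

We use the norm $|N|^2=\sum_{i,j}N_{ij}^2$ for matrices. Summing \eqref{e:cell} over $v=e_1,\dots,e_n$ gives
\begin{equation}\label{e:vector}
\bar\sigma=\inf_{U\in H^1_{\rm per}(Q,\R^n)}\frac1n\int_Q\sigma\,|I+DU|^2\dd x .
\end{equation}
Every periodic field $U$ therefore yields an upper bound. The zero field yields the arithmetic mean $\int_Q\sigma\dd x$.

\section{The Hashin--Shtrikman bound with a remainder}
\label{s:hs}

Set $a=\sigma+(n-1)S$ and $g=L/a$, so that $\int_Qg\dd x=1$. By Fourier series there is a $p\in H^2_{\rm per}(Q)$ with
\begin{equation}\label{e:p}
\Delta p=n(g-1),
\end{equation}
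and it satisfies $\int_Q|D^2p|^2\dd x=\int_Q(\Delta p)^2\dd x$. Let $G=D^2p-\frac1n(\Delta p)I$ be the traceless part of its Hessian. Then $I+D^2p=gI+G$ and $|G|^2=|D^2p|^2-\frac1n(\Delta p)^2$. Hence
\[
\frac1n\int_Q|G|^2\dd x=(n-1)\int_Q(g-1)^2\dd x=(n-1)\left(\int_Qg^2\dd x-1\right).
\]
Taking $U=\nabla p$ in \eqref{e:vector} and using $S$ times this identity, we find
\begin{align*}
\bar\sigma&\le\int_Q\sigma g^2\dd x+\frac1n\int_Q\sigma|G|^2\dd x\\
&=\int_Qag^2\dd x-(n-1)S+\frac1n\int_Q(\sigma-S)|G|^2\dd x .
\end{align*}
Since $\int_Qag^2\dd x=L$ and $|G|\le|D^2p|$, it follows that
\begin{equation}\label{e:remainder}
\bar\sigma\le H+\frac1n\int_Q(\sigma-S)^+|D^2p|^2\dd x .
\end{equation}
For $S=\sup\sigma$ the last term vanishes, and \eqref{e:remainder} is the Hashin--Shtrikman bound.

\section{The refined bound}
\label{s:refined}

For smaller $S$, the last term of \eqref{e:remainder} is controlled by the following lemma, which is proved in the appendix.

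\begin{lemma}\label{l:exp}
If $q\in H^2_{\rm per}(Q)$ and $|\Delta q|\le1/4$, then for all $i,j\in\{1,\dots,n\}$,
\[
\int_Q\exp\left(\partial_{ij}q-2(\Delta q)^2\right)\dd x\le1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $p$ be as in \eqref{e:p}. Since $\Delta p$ has mean zero, $|\Delta p|$ is at most
\[
M:=\osc\Delta p=\frac{nL\osc\sigma}{(\inf a)(\sup a)} .
\]
If $M=0$, then $D^2p=0$ and \eqref{e:remainder} gives the result. Otherwise fix $i,j$ and put $w=\partial_{ij}p/(4M)$. Lemma \ref{l:exp}, applied to $q=\pm p/(4M)$, shows that
\[
\int_Qe^{|w|}\dd x\le\int_Q(e^w+e^{-w})\dd x\le2e^{1/8}<e .
\]
The function $(\log s)^2$ is increasing and concave on $[e,\infty)$. For any $B\subset Q$ of positive measure, Jensen's inequality applied to $e^{1+|w|}$ therefore gives
\[
\frac1{|B|}\int_B(1+|w|)^2\dd x\le\left(\log\left(\frac1{|B|}\int_Be^{1+|w|}\dd x\right)\right)^2\le(2-\log|B|)^2 .
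\]
In particular $\int_Bw^2\dd x\le4|B|(1-\log|B|)^2$. Multiplying by $16M^2$ and summing over $i,j$, we obtain
\begin{equation}\label{e:sets}
\int_B|D^2p|^2\dd x\le64n^2M^2\,|B|(1-\log|B|)^2 .
\end{equation}
We apply this to the sets $B_t=\{x\in Q:\sigma(x)>t\}$:
\begin{align*}
\frac1n\int_Q(\sigma-S)^+|D^2p|^2\dd x&=\frac1n\int_S^\infty\int_{B_t}|D^2p|^2\dd x\dd t\\
&\le64nM^2\int_S^\infty F(t)(1-\log F(t))^2\dd t=E .
\end{align*}
By \eqref{e:remainder}, $\bar\sigma\le H+E$.
\end{proof}

\begin{remark}
In \cite{S10}, the counterpart of \eqref{e:sets} comes from a $BMO$ estimate for the Hessian, followed by the John--Nirenberg inequality and a truncation of the distribution function. The constant is left unspecified there because it is inherited from these theorems. We do not claim that $64n^3$ is optimal.
\end{remark}

\section{Appendix: The heat flow proof of Lemma \ref{l:exp}}

\begin{proof}[Proof of Lemma \ref{l:exp}]
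Let $P=e^{t\Delta}q$ be the periodic solution of the heat equation with initial value $q$. Its Fourier series shows that $P$ is smooth for $t>0$, that $D^2P\to D^2q$ in $L^2$ as $t\to0$, and that $D^2P\to0$ uniformly as $t\to\infty$. The function $u=\Delta P=e^{t\Delta}(\Delta q)$ satisfies $|u|\le1/4$ by the maximum principle. Define
\[
\phi=\partial_{ij}P-2u^2,\qquad X=(\partial_ju)\,e_i-4u\nabla u .
\]
Then $|X|\le2|\nabla u|$. Since $\partial_tP=\Delta P=u$ and $\partial_tu=\Delta u$, we have
\[
\partial_t\phi=\partial_{ij}u-4u\Delta u,\qquad
\Delta\phi=\dv X=\partial_{ij}u-4u\Delta u-4|\nabla u|^2 .
\]
Consequently
\[
\partial_t\phi=-\Delta\phi+2\dv X+4|\nabla u|^2\ \ge\ -\Delta\phi+2\dv X+|X|^2 .
\]
Multiply by $e^\phi$ and integrate by parts. By periodicity there are no boundary terms, so
\[
\frac{\mathrm d}{\mathrm dt}\int_Qe^\phi\dd x\ge\int_Qe^\phi\left(|\nabla\phi|^2-2X\cdot\nabla\phi+|X|^2\right)\dd x=\int_Qe^\phi\,|\nabla\phi-X|^2\dd x\ge0 .
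\]
As $t\to\infty$, $\phi\to0$ uniformly. Hence $\int_Qe^\phi\dd x\le1$ for every $t>0$. Along some sequence $t_k\to0$ we have $\phi\to\partial_{ij}q-2(\Delta q)^2$ almost everywhere, and Fatou's lemma completes the proof.
\end{proof}

\end{document}
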